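\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}
\usepackage{cleveref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\E}{\mathcal E}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
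\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hypercontractive extensions and complete entropy decay]{Hypercontractive extensions of quantum Markov semigroups and the failure of complete entropy decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the modified logarithmic Sobolev inequality for a primitive quantum Markov semigroup does not imply its complete version, even if the semigroup is symmetric with respect to a trace and its tensor powers are uniformly hypercontractive. This follows from an extension theorem: every trace-symmetric quantum Markov semigroup with spectral gap $\lambda$ on a finite-dimensional algebra extends to a matrix amplification $Q_t\otimes\id$ of a semigroup $(Q_t)$ all of whose tensor powers satisfy a logarithmic Sobolev inequality with constant $12/\lambda$. We also give a uniformly continuous counterexample and an ultracontractive one on a free group factor, and we determine how fast entropy decay can deteriorate with the size of the matrices.
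\end{abstract}

\maketitle

\section{Introduction}

Quantum Markov semigroups model the dissipative dynamics of open quantum systems, and a basic question is how fast they return to equilibrium. Under detailed balance their generators are well understood. Alicki \cite{Ali76} described them on matrix algebras, and Wirth \cite{Wir24} proved a GNS-symmetric version of the Christensen--Evans theorem \cite{CE79} on arbitrary von Neumann algebras, together with an extension theorem from subalgebras. A main purpose of this structure theory is to establish the modified logarithmic Sobolev inequality, that is, exponential decay of the relative entropy \cite{KT13,CM17,Bar17}.

For classical Markov semigroups this inequality passes to tensor products. The proof conditions on one of the factors and has no quantum counterpart. For this reason Gao, Junge and LaRacuente \cite{GJL20} introduced the \emph{complete} modified logarithmic Sobolev inequality, which requires the same decay rate for all matrix amplifications $P_t\otimes\id_{M_n}$ and does tensorize. It holds for every GNS-symmetric semigroup in finite dimensions \cite{GR22}. It also follows from a Ricci curvature bound together with a completely bounded heat kernel estimate \cite{BGJ22}, and from mixing in the completely positive order \cite{GJLL25}. Recently Gao and Wang deduced entropy contraction from hypercontractivity \cite{GW26a}, and complete entropy contraction from a conditional form of hyperboundedness \cite{GW26b}.

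Each of these criteria uses finite dimensionality or a hypothesis that already involves the amplifications. This leaves the question whether the complete inequality is really stronger than the ordinary one, or at least stronger than the validity of the ordinary one on all tensor powers. To our knowledge, no primitive semigroup was known that satisfies the ordinary inequality and violates the complete one.

In this article we show that the complete inequality is strictly stronger, and that the difference is as large as it can be. Let $(P_t)$ be \emph{any} trace-symmetric quantum Markov semigroup with spectral gap $\lambda$ on a finite-dimensional algebra $\M$. We construct a primitive trace-symmetric semigroup $(Q_t)$ on a von Neumann algebra $\N$ and an embedding $\pi\colon\M\to\N\otimes M_n$ such that
\begin{equation*}
(Q_t\otimes\id)\circ\pi=\pi\circ P_t\qquad\text{and}\qquad\norm{Q_{3/\lambda}^{\otimes m}}_{L_2\to L_4}\leq 1\quad\text{for all }m\geq1
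\end{equation*}
(\Cref{thm:extension}). The constants do not depend on $\M$, and the spectral gap is necessary. Thus, on finite-dimensional subsystems of the amplifications, a logarithmic Sobolev inequality enforces nothing beyond the Poincar\'e inequality.

Applied to expander graphs, this gives a semigroup whose tensor powers all have entropy decay at rate $1/3$, while at no time $t$ do its amplifications contract the relative entropy by a fixed factor less than one (\Cref{thm:counterexample}). The complete inequality can also fail for a bounded generator of the simplest Christensen--Evans form $I-\Phi$ (\Cref{cor:bounded}), and subgaussian concentration does not survive amplification either (\Cref{cor:concentration}). An explicit semigroup of Herz--Schur multipliers on a free group factor shows that the complete boundedness assumptions in \cite{BGJ22,GJLL25} cannot be replaced by their ordinary versions (\Cref{thm:free_group}). In the appendix we show that the logarithmic loss in the matrix size exhibited by our construction is the largest possible for ultracontractive semigroups. Our algebras $\N$ are infinite-dimensional. We do not decide whether the two constants are comparable for finite-dimensional or for commutative algebras.

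The proof extends $(P_t)$ to the free product $\M\ast M_n$ and then cuts down by a minimal projection of $M_n$. The free product satisfies a Haagerup inequality with a constant of order $\sqrt n$, and renormalizing the trace on the corner cancels exactly this factor. Several ingredients are known. Corners of free products with matrix algebras go back to Brown \cite{Bro81}. Haagerup's inequality \cite{Haa79} was extended to reduced free products by Ricard and Xu \cite{RX06} and used for products of free groups by Collins and Youn \cite{CY22}. Hypercontractivity for free products is studied in \cite{JPPPR15}. That scalar and matrix-valued moment inequalities can differ is familiar from \cite{HP93,Har99}.

\section{Entropy decay and hypercontractivity}

In this section we fix our terminology and recall how hypercontractivity leads to entropy decay.

A \emph{tracial von Neumann algebra} is a von Neumann algebra $\M$ with a normal faithful tracial state. We denote this state by $\tau$, its kernel by $\M^\circ$, and the norm of $L_p(\M,\tau)$ by $\norm\cdot_p$. The algebra $M_n$ of complex $n\times n$ matrices carries its normalized trace, and tensor products carry the product trace.

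A \emph{quantum Markov semigroup} on $\M$ is a weak$^\ast$ continuous semigroup $(P_t)_{t\geq0}$ of normal unital completely positive maps. We call it \emph{symmetric} if $\tau(P_t(x)y)=\tau(xP_t(y))$ for all $x,y\in\M$ and $t\geq 0$. This is GNS-symmetry with respect to $\tau$. In this case $(P_t)$ extends to a self-adjoint contraction semigroup $(e^{-t\L})$ on $L_2(\M,\tau)$ with Dirichlet form
\begin{equation*}
\E(x)=\lim_{h\searrow0}\frac1h\tau(x^\ast(x-P_h(x)))\in[0,\infty].
\end{equation*}
We say that $(P_t)$ has \emph{spectral gap} $\lambda>0$ if $\norm{P_t(x)}_2\leq e^{-\lambda t}\norm x_2$ for all $x\in\M^\circ$ and $t\geq0$. We do not require $\lambda$ to be optimal. Such a semigroup is \emph{primitive}, that is, it fixes only the scalars.

A \emph{density} is a positive element $\rho\in\M$ with $\tau(\rho)=1$. We write
\begin{equation*}
\Ent(\rho)=\tau(\rho\log\rho),\qquad D(\rho\|\sigma)=\tau(\rho\log\rho-\rho\log\sigma).
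\end{equation*}
Let $E=\tau\otimes\id$ be the conditional expectation from $\M\otimes M_n$ onto $1\otimes M_n$. For a primitive symmetric semigroup let $\alpha_n(P)$ be the largest $\alpha\geq0$ such that
\begin{equation}\label{eq:decay}
D((P_t\otimes\id)(\rho)\|E(\rho))\leq e^{-\alpha t}D(\rho\|E(\rho))
\end{equation}
for all densities $\rho\in\M\otimes M_n$ and all $t\geq 0$. For $n=1$ this reads $\Ent(P_t(\rho))\leq e^{-\alpha t}\Ent(\rho)$. The semigroup satisfies the \emph{modified logarithmic Sobolev inequality} if $\alpha_1(P)>0$, and the \emph{complete} one if
\begin{equation*}
\alpha_\cb(P)=\inf_{n\geq 1}\alpha_n(P)>0.
\end{equation*}
By norm continuity of $\Ent$ and the identity $D(\rho\|E(\rho))=\Ent(\rho)-\Ent(E(\rho))$, it suffices to check \eqref{eq:decay} for invertible densities.

The following lemma is well known, see \cite{Gro75,OZ99}. We include the argument to keep track of the constants.

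\begin{lemma}\label{lem:Gross}
Let $(P_t)$ be a primitive symmetric quantum Markov semigroup with $\norm{P_{t_0}}_{L_2\to L_4}\leq1$ for some $t_0>0$. Then the logarithmic Sobolev inequality
\begin{equation}\label{eq:LSI}
\Ent(x^2)\leq4t_0\,\E(x)
\end{equation}
holds for all positive $x\in\M$ with $\norm x_2=1$, and $\alpha_1(P)\geq1/t_0$.
\end{lemma}
\begin{proof}
Since $\E(x+\varepsilon)=\E(x)$, we may assume that $x$ is invertible. The function
\begin{equation*}
F(z)=\tau(x^{1+z/2}e^{-zt_0\L}x)
\end{equation*}
is bounded and continuous on the strip $0\leq\operatorname{Re}z\leq1$ and holomorphic in its interior. We have $\abs{F}\leq\norm x_2^2=1$ on the left boundary and $\abs F\leq\norm{x^{3/2}}_{4/3}\norm x_2=1$ on the right boundary. Hence $F(\theta)\leq1$ for $0<\theta<1$, that is,
\begin{equation*}
\tau((x^{1+\theta/2}-x)P_{\theta t_0}(x))\leq\tau(x(x-P_{\theta t_0}(x))).
\end{equation*}
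Dividing by $\theta$ and letting $\theta\searrow0$ gives \eqref{eq:LSI}.

Now let $\rho$ be an invertible density and $h>0$. There is a symmetric probability measure $\mu$ on $\operatorname{sp}(\rho)^2$ with $\tau(f(\rho)P_h(g(\rho)))=\int f(a)g(b)\,d\mu(a,b)$ for continuous $f,g$, see \cite{AH77}. Thus
\begin{equation*}
\tau(f(\rho)(g(\rho)-P_h(g(\rho))))=\frac12\int(f(a)-f(b))(g(a)-g(b))\,d\mu(a,b).
\end{equation*}
Since $(a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2$, it follows that $\tau(\L(\rho)\log\rho)\geq4\E(\rho^{1/2})$ if $\rho$ is in the domain of $\L$. This applies to $\rho_t=P_t(\rho)$ for $t>0$, so that
\begin{equation*}
\frac d{dt}\Ent(\rho_t)=-\tau(\L(\rho_t)\log\rho_t)\leq-4\E(\rho_t^{1/2})\leq-\frac1{t_0}\Ent(\rho_t).\qedhere
\end{equation*}
\end{proof}

\section{Graded quantum Markov semigroups}

In this section we isolate a form of Haagerup's inequality that is stable under tensor products, and we show that it implies hypercontractivity.

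Write $S_2(K,K')$ for the Hilbert--Schmidt operators from $K$ to $K'$. Let $H_1$, $H_2$, $H_3$ be inner product spaces. We call a trilinear form on $H_1\times H_2\times H_3$ \emph{triangular} if it equals
\begin{equation*}
(x,y,z)\mapsto\Tr(u(x)v(y)w(z))
\end{equation*}
for some Hilbert spaces $K_1,K_2,K_3$ and linear contractions
\begin{equation*}
u\colon H_1\to S_2(K_2,K_1),\qquad v\colon H_2\to S_2(K_3,K_2),\qquad w\colon H_3\to S_2(K_1,K_3).
\end{equation*}
A form has \emph{triangular bound} $c$ if it is a finite linear combination $\sum_jc_j\Lambda_j$ of triangular forms with $\sum_j\abs{c_j}\leq c$. This property is preserved by cyclic permutations of the variables and by composition with contractions.

\begin{lemma}\label{lem:triangular}
\begin{enumerate}[(a)]
\item If $\Lambda$ has triangular bound $c$, then $\abs{\Lambda(x,y,z)}\leq c\norm x\norm y\norm z$.
\item If $\Lambda$ and $\Lambda'$ have triangular bounds $c$ and $c'$, then $\Lambda\otimes\Lambda'$ has triangular bound $cc'$ with respect to the tensor product inner products.
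\item For every tracial von Neumann algebra $\M$, the form $(x,y,z)\mapsto z\tau(xy)$ on $L_2(\M)\times L_2(\M)\times\IC$ is triangular.
\item If $\M$ is finite-dimensional and all its non-zero projections have trace at least $1/n$, then $(x,y,z)\mapsto\tau(xyz)$ on $L_2(\M)^3$ has triangular bound $\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is H\"older's inequality. Part (b) holds because tensor products of Hilbert space contractions are contractions and the Hilbert space tensor product of two spaces of Hilbert--Schmidt operators is again one. For (c) take $K_1=K_3=\IC$, $K_2=L_2(\M)$, $u(x)=\tau(x\,\cdot\,)$, $v(y)=y$ and $w(z)=z$.

For (d) write $\M=\bigoplus_iM_{d_i}$ and $\tau(x)=\sum_it_i\Tr(x_i)$, where $t_i\geq1/n$. The maps $u(x)=v(x)=\bigoplus_i\sqrt{t_i}\,x_i$ and $w(x)=n^{-1/2}\bigoplus_ix_i$ are contractions into the Hilbert--Schmidt operators on $\bigoplus_i\IC^{d_i}$, and $\tau(xyz)=\sqrt n\Tr(u(x)v(y)w(z))$.
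\end{proof}

We call a symmetric quantum Markov semigroup $(Q_t)$ on a tracial von Neumann algebra $\N$ \emph{graded with rate} $\lambda>0$ if there are $\ast$-invariant subspaces $A_k\subset\N$, $k\geq0$, with the following properties.
\begin{enumerate}[(i)]
\item The spaces $A_k$ are mutually orthogonal, their span is dense in $L_2(\N)$, and $A_0=\IC1$.
\item $Q_t(A_k)\subset A_k$ and $\norm{Q_t(x)}_2\leq e^{-\lambda tk}\norm x_2$ for $x\in A_k$ and $t\geq0$.
\item For all $k,l,m$, the form $\tau(xyz)$ on $A_k\times A_l\times A_m$ has triangular bound $64$ with respect to the $L_2$ norms, and it vanishes if $m>k+l$.
\end{enumerate}
Clearly such a semigroup has spectral gap $\lambda$.

\begin{proposition}\label{prop:ultra}
If $(Q_t)$ is graded with rate $\lambda$, then
\begin{equation*}
\norm{Q_t-\tau}_{L_2\to L_\infty}\leq64\sum_{k\geq1}(2k+1)e^{-\lambda tk}
\end{equation*}
for all $t>0$. In particular, $\norm{Q_{12/\lambda}-\tau}_{L_1\to L_\infty}\leq1/4$.
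\end{proposition}
\begin{proof}
Let $x\in A_k$, and let $y=\sum_ly_l$ and $z=\sum_mz_m$ be finite sums with $y_l\in A_l$ and $z_m\in A_m$. By (iii) and cyclicity of the trace, $\tau(xy_lz_m)=0$ unless $\abs{l-m}\leq k$. Hence
\begin{equation*}
\abs{\tau(xyz)}\leq64\norm x_2\sum_{\abs{l-m}\leq k}\norm{y_l}_2\norm{z_m}_2\leq64(2k+1)\norm x_2\norm y_2\norm z_2.
\end{equation*}
This means $\norm x_\infty\leq64(2k+1)\norm x_2$, and the first claim follows from (i) and (ii). For $t=6/\lambda$ the bound is less than $1/2$. By symmetry, the same bound holds from $L_1$ to $L_2$, and $Q_{12/\lambda}-\tau=(Q_{6/\lambda}-\tau)^2$.
\end{proof}

To treat tensor products we reduce to an inequality for sequences. For $k,l,m\geq0$ put
\begin{equation*}
c(k,l,m)=\begin{cases}
\delta_{lm}&\text{if }k=0,\\
\delta_{km}&\text{if }l=0,\\
\delta_{kl}&\text{if }m=0,\\
64&\text{if }k,l,m\geq1\text{ and }m\leq k+l,\\
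0&\text{otherwise.}
\end{cases}
\end{equation*}
The first three cases agree where they overlap. By (i), (iii) and \Cref{lem:triangular} (c), the form $\tau(xyz)$ on $A_k\times A_l\times A_m$ has triangular bound $c(k,l,m)$.

\begin{lemma}\label{lem:sequences}
Let $0<r\leq1/20$ and $N\geq1$. For all finitely supported non-negative families $a$, $b$, $d$ indexed by $\{0,1,2,\dots\}^N$ one has
\begin{equation*}
\sum_{\mathbf k,\mathbf l,\mathbf m}a_{\mathbf k}b_{\mathbf l}d_{\mathbf m}\prod_{j=1}^Nr^{k_j+l_j}c(k_j,l_j,m_j)\leq\norm a_{\ell_2}\norm b_{\ell_2}\norm d_{\ell_2}.
\end{equation*}
\end{lemma}
\begin{proof}
First let $N=1$. Put $B_m=\sum_{k,l}r^{k+l}c(k,l,m)a_kb_l$, and let $\alpha$ and $\beta$ be the $\ell_2$ norms of $(a_k)_{k\geq1}$ and $(b_l)_{l\geq1}$. Then $B_0\leq a_0b_0+r^2\alpha\beta$. For $m\geq1$, the Cauchy--Schwarz inequality on each line $k+l=s$ gives
\begin{equation*}
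B_m\leq r(a_0b_m+a_mb_0)+64\alpha\beta\sum_{s\geq\max\{m,2\}}r^s.
\end{equation*}
Since $64\sum_{s\geq2}sr^s\leq1/2$, we obtain
\begin{equation*}
\Bigl(\sum_{m\geq1}B_m^2\Bigr)^{1/2}\leq ra_0\beta+r\alpha b_0+\frac12\alpha\beta.
\end{equation*}
Using $2a_0b_0\alpha\beta\leq a_0^2\beta^2+\alpha^2b_0^2$, we conclude
\begin{equation*}
\sum_{m\geq0}B_m^2\leq a_0^2b_0^2+4r^2(a_0^2\beta^2+\alpha^2b_0^2)+\Bigl(r^4+\frac34\Bigr)\alpha^2\beta^2\leq(a_0^2+\alpha^2)(b_0^2+\beta^2).
\end{equation*}
This proves the case $N=1$.

For $N>1$, fix $(k_1,l_1,m_1)$ and apply the induction hypothesis to the sum over the remaining indices. Then apply the case $N=1$ to the sequences of $\ell_2$ norms of the slices $a_{k_1,\cdot}$, $b_{l_1,\cdot}$ and $d_{m_1,\cdot}$.
\end{proof}

\begin{proposition}\label{prop:hyper}
Let $(Q_t)$ be the tensor product of an arbitrary family of semigroups that are graded with rate $\lambda$. Then $(Q_t)$ has spectral gap $\lambda$ and
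\begin{equation*}
\norm{Q_{3/\lambda}}_{L_2\to L_4}\leq1.
\end{equation*}
In particular, $(Q_t)$ satisfies \eqref{eq:LSI} with constant $12/\lambda$, and $\alpha_1(Q)\geq\lambda/3$.
\end{proposition}
\begin{proof}
An infinite tensor product is formed with respect to the traces. The finite subproducts are invariant and their union is dense in $L_2$, so it suffices to consider $N<\infty$ factors. Let $A_{\mathbf k}$ be the algebraic tensor product of the spaces of degrees $k_1,\dots,k_N$ in the respective factors. These spaces are mutually orthogonal with dense span, and $Q_t$ has norm at most $e^{-\lambda t(k_1+\dots+k_N)}$ on $A_{\mathbf k}$. This gives the spectral gap. By \Cref{lem:triangular} (a) and (b),
\begin{equation*}
\abs{\tau(xyz)}\leq\norm x_2\norm y_2\norm z_2\prod_{j=1}^Nc(k_j,l_j,m_j)
\end{equation*}
for $x\in A_{\mathbf k}$, $y\in A_{\mathbf l}$ and $z\in A_{\mathbf m}$.

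Now let $x=\sum x_{\mathbf k}$ and $z=\sum z_{\mathbf m}$ be finite sums of homogeneous elements and let $y=Q_{3/\lambda}(x)$. Apply \Cref{lem:sequences} with $r=e^{-3}<1/20$, $a_{\mathbf k}=b_{\mathbf k}=\norm{x_{\mathbf k}}_2$ and $d_{\mathbf m}=\norm{z_{\mathbf m}}_2$ to get
\begin{equation*}
\abs{\tau(y^\ast yz)}\leq\norm x_2^2\norm z_2.
\end{equation*}
Thus $\norm y_4^2=\norm{y^\ast y}_2\leq\norm x_2^2$, and the general case follows by density. The last assertion is \Cref{lem:Gross}.
\end{proof}

\section{Hypercontractive extensions of quantum Markov semigroups}

In this section we prove our main result (\Cref{thm:extension}). Throughout, $\M$ is a finite-dimensional tracial von Neumann algebra and $n\geq2$ is an integer such that every non-zero projection in $\M$ has trace at least $1/n$. The algebra $M_n$ has the same property. We put $\M_1=\M$ and $\M_2=M_n$ and consider the tracial free product
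\begin{equation*}
(\hat\M,\tau)=(\M_1,\tau)\ast(\M_2,\tau).
\end{equation*}

A \emph{type} is a finite, possibly empty, alternating sequence $\mathbf i=(i_1,\dots,i_p)$ in $\{1,2\}$. A \emph{reduced word} of type $\mathbf i$ is a product $x_1\cdots x_p$ with $x_s\in\M_{i_s}^\circ$. Let $H_{\mathbf i}$ be the span of these words, with $H_\emptyset=\IC1$. Recall that $L_2(\hat\M)$ is the orthogonal sum of the spaces $H_{\mathbf i}$ and that multiplication identifies $H_{\mathbf i}$ isometrically with $\M_{i_1}^\circ\otimes\dots\otimes\M_{i_p}^\circ$. If $w=w_1\cdots w_r$ and $z$ are reduced words, then $\tau(wz)=0$ unless the type of $z$ is the reverse of the type of $w$. In that case $z=z_1\cdots z_r$ and
\begin{equation}\label{eq:pairing}
\tau(wz)=\prod_{s=1}^r\tau(w_sz_{r+1-s}).
\end{equation}
The \emph{degree} of a type is the number of its entries equal to $1$.

\begin{lemma}\label{lem:free_product}
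For all types $\mathbf i$, $\mathbf j$, $\mathbf k$, the form $\tau(xyz)$ on $H_{\mathbf i}\times H_{\mathbf j}\times H_{\mathbf k}$ has triangular bound $\sqrt n$. It vanishes if $\deg\mathbf k>\deg\mathbf i+\deg\mathbf j$.
\end{lemma}
\begin{proof}
Let $x=x_1\cdots x_p$, $y=y_1\cdots y_q$ and $z=z_1\cdots z_r$ be reduced words of the given types. If $p=0$, $q=0$ or $i_p\neq j_1$, then $xy$ is reduced. Otherwise write $x_py_1=(x_py_1)^\circ+\tau(x_py_1)1$ with $(x_py_1)^\circ$ centered, and repeat this step in the second summand. This expresses $xy$ as a sum of terms of the two forms
\begin{align*}
&\prod_{s=1}^a\tau(x_{p+1-s}y_s)\cdot x_1\cdots x_{p-a}\,y_{a+1}\cdots y_q,\\
&\prod_{s=1}^a\tau(x_{p+1-s}y_s)\cdot x_1\cdots x_{p-a-1}\,(x_{p-a}y_{a+1})^\circ\,y_{a+2}\cdots y_q.
\end{align*}
Which terms occur depends only on $\mathbf i$ and $\mathbf j$. Each is a multiple of a reduced word of degree at most $\deg\mathbf i+\deg\mathbf j$, which proves the second claim.

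The lengths of these words are $p+q-2a$ and $p+q-2a-1$ respectively, so they are pairwise distinct. Hence at most one term contributes to $\tau(xyz)$. If there is one, then \eqref{eq:pairing} writes $\tau(xyz)$ as a product in which every letter of $x$, $y$ and $z$ occurs exactly once. All factors are pairings $\tau(ab)$ of letters from two different words, except for at most one factor
\begin{equation*}
\tau((x_{p-a}y_{a+1})^\circ z_s)=\tau(x_{p-a}y_{a+1}z_s),
\end{equation*}
whose three letters lie in the same algebra $\M_1$ or $\M_2$. After reordering the tensor factors of $H_{\mathbf i}$, $H_{\mathbf j}$ and $H_{\mathbf k}$, the form is therefore a tensor product of cyclic permutations of the forms in \Cref{lem:triangular} (c) and at most one form as in \Cref{lem:triangular} (d), all restricted to centered elements. The claim follows from \Cref{lem:triangular} (b).
\end{proof}

The bound $\sqrt n$ grows with the size of $\M$. It disappears when we pass to a corner.

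\begin{theorem}[Hypercontractive extensions]\label{thm:extension}
Let $\M$ be a finite-dimensional tracial von Neumann algebra and $n\geq2$ an integer such that all non-zero projections in $\M$ have trace at least $1/n$. Let $(P_t)$ be a symmetric quantum Markov semigroup on $\M$ with spectral gap $\lambda$.

There exist a tracial von Neumann algebra $\N$ with separable predual, a symmetric quantum Markov semigroup $(Q_t)$ on $\N$ and a trace-preserving unital $\ast$-homomorphism $\pi\colon\M\to\N\otimes M_n$ such that
\begin{enumerate}[(a)]
\item $(Q_t\otimes\id)(\pi(x))=\pi(P_t(x))$ and $E(\pi(x))=\tau(x)1$ for all $x\in\M$, $t\geq0$,
\item $(Q_t)$ is graded with rate $\lambda$.
\end{enumerate}
In particular, $\norm{Q_{12/\lambda}-\tau}_{L_1\to L_\infty}\leq1/4$ and, for all $m\geq1$,
\begin{equation*}
\norm{Q^{\otimes m}_{3/\lambda}}_{L_2\to L_4}\leq1,\qquad\alpha_1(Q^{\otimes m})\geq\frac\lambda3,\qquad\text{whereas}\qquad\alpha_n(Q)\leq\alpha_1(P).
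\end{equation*}
\end{theorem}
\begin{proof}
The free product of normal trace-preserving unital completely positive maps exists and is again of this kind \cite{BD01}. Let $\hat P_t=P_t\ast\id$. On a reduced word it applies $P_t$ to the letters from $\M$ and fixes the letters from $M_n$. Hence the maps $\hat P_t$ form a symmetric semigroup that is strongly continuous on $L_2(\hat\M)$, and thus a symmetric quantum Markov semigroup on $\hat\M$. It extends $(P_t)$. As $\hat P_t$ fixes $M_n$ pointwise, it is an $M_n$-bimodule map.

Let $(e_{ij})$ be the matrix units of $M_n$ and $e=e_{11}$. Define
\begin{equation*}
\N=e\hat\M e,\qquad\tau_\N=n\tau|_\N,\qquad Q_t=\hat P_t|_\N.
\end{equation*}
Then $(Q_t)$ is a symmetric quantum Markov semigroup on $(\N,\tau_\N)$. The map
\begin{equation*}
\theta\colon\hat\M\to\N\otimes M_n,\quad x\mapsto\sum_{i,j=1}^ne_{1i}xe_{j1}\otimes e_{ij}
\end{equation*}
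is a trace-preserving $\ast$-isomorphism with $\theta\circ\hat P_t=(Q_t\otimes\id)\circ\theta$. Let $\pi=\theta|_\M$. For $x\in\M$, freeness gives
\begin{equation*}
\tau_\N(e_{1i}xe_{j1})=n\tau(xe_{ji})=\delta_{ij}\tau(x).
\end{equation*}
This proves (a).

To prove (b), let $H_k$ be the sum of the spaces $H_{\mathbf i}$ with $\deg\mathbf i=k$. There are at most four such types, since only the presence of an initial and of a final entry $2$ can vary. The space $H_k$ is $\ast$-invariant and invariant under left and right multiplication by $M_n$, and $H_0=M_n$. Therefore the spaces
\begin{equation*}
A_k=eH_ke\subset H_k
\end{equation*}
satisfy (i). On $H_{\mathbf i}$ the map $\hat P_t$ is a tensor product of identities and $\deg\mathbf i$ copies of $P_t|_{\M^\circ}$. This gives (ii).

Finally, let $\Pi_{\mathbf i}$ be the orthogonal projection of $L_2(\hat\M)$ onto $H_{\mathbf i}$. Since $\norm x_{L_2(\N)}=\sqrt n\norm x_{L_2(\hat\M)}$ for $x\in\N$, the map $u_{\mathbf i}=\sqrt n\,\Pi_{\mathbf i}$ is a contraction from $L_2(\N)$ to $H_{\mathbf i}$. For $x\in A_k$, $y\in A_l$ and $z\in A_m$ we have
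\begin{equation*}
\tau_\N(xyz)=n\tau(xyz)=\sum_{\mathbf i,\mathbf j,\mathbf k}\frac1{\sqrt n}\,\tau(u_{\mathbf i}(x)u_{\mathbf j}(y)u_{\mathbf k}(z)),
\end{equation*}
where the sum runs over the at most $64$ triples of types of degrees $k$, $l$, $m$. By \Cref{lem:free_product}, every summand has triangular bound $1$ and vanishes if $m>k+l$. This is (iii).

The estimates for $(Q_t)$ and its tensor powers now follow from \Cref{prop:ultra} and \Cref{prop:hyper}. If $\rho\in\M$ is a density, then (a) gives
\begin{equation*}
D((Q_t\otimes\id)(\pi(\rho))\|E(\pi(\rho)))=\Ent(P_t(\rho))
\end{equation*}
for all $t\geq0$. Hence $\alpha_n(Q)\leq\alpha_1(P)$.
\end{proof}

\begin{remark}
The assumption on $(P_t)$ is necessary. If $(Q_t)$ has spectral gap $\lambda$, then $Q_t\otimes\id$ has norm at most $e^{-\lambda t}$ on the kernel of $E$ in $L_2$. So every semigroup $(P_t)$ that satisfies (a) has spectral gap $\lambda$ as well.
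\end{remark}

One semigroup can serve for many $(P_t)$ at once.

\begin{corollary}\label{cor:universal}
Let $(P^j_t)$, $j\in J$, be a family of symmetric quantum Markov semigroups with spectral gap $1$ on finite-dimensional tracial von Neumann algebras, and choose integers $n_j$ as in \Cref{thm:extension}. There is a symmetric quantum Markov semigroup $(Q_t)$ with spectral gap $1$ on a tracial von Neumann algebra $\N$ such that $\norm{Q_3^{\otimes m}}_{L_2\to L_4}\leq1$ for all $m\geq1$, and every $(P_t^j)$ embeds into $\N\otimes M_{n_j}$ as in \Cref{thm:extension} (a). If $J$ is countable, then $\N$ has separable predual.
\end{corollary}
\begin{proof}
Take the tensor product over $j\in J$ of the semigroups provided by \Cref{thm:extension}, and apply \Cref{prop:hyper} to its tensor powers.
\end{proof}

\begin{remark}\label{rmk:universal}
Let $J$ run through all isomorphism classes. Then a single semigroup with uniformly hypercontractive tensor powers contains in its amplifications every finite-dimensional symmetric quantum Markov semigroup with spectral gap $1$. Consequently, if an inequality holds for the amplifications of all such hypercontractive semigroups and passes to subsystems, then in finite dimensions it already follows from the spectral gap.
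\end{remark}

\section{Failure of the complete modified logarithmic Sobolev inequality}

In this section we apply the extension theorem to expander graphs (\Cref{thm:counterexample}) and then give an explicit example on a free group factor (\Cref{thm:free_group}).

We use two elementary facts about the Shannon and von Neumann entropy $H$. A probability distribution $\nu$ on $\{0,1,2,\dots\}$ with mean $a$ satisfies $H(\nu)\leq1+a$, by comparison with the geometric distribution. A mixture of states satisfies $H(\sum_k\nu_k\sigma_k)\leq H(\nu)+\sum_k\nu_kH(\sigma_k)$. Together they give
\begin{equation}\label{eq:mixture}
H\Bigl(\sum_k\nu_k\sigma_k\Bigr)\leq1+a(1+\log d)\qquad\text{if }\operatorname{rank}\sigma_k\leq d^k\text{ for all }k.
\end{equation}

For $n\geq4$ let $q=\lfloor\sqrt n\rfloor$ and $N=q^2$. The Margulis--Gabber--Galil graph is an $8$-regular multigraph on $V=(\IZ/q\IZ)^2$ whose non-trivial adjacency eigenvalues are at most $5\sqrt2$ \cite[Section 8]{HLW06}. Let $W$ be the transition operator of its simple random walk, acting on $\ell_\infty(V)$ with the uniform distribution. The semigroup
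\begin{equation}\label{eq:expander}
P^n_t=e^{-9t(I-W)}
\end{equation}
is symmetric and has spectral gap $1$, because $9(1-5\sqrt2/8)>1$. All non-zero projections in $\ell_\infty(V)$ have trace at least $1/N\geq1/n$.

\begin{theorem}\label{thm:counterexample}
There is a primitive symmetric quantum Markov semigroup $(Q_t)$ on a tracial von Neumann algebra $\N$ with separable predual that has the following properties.
\begin{enumerate}[(a)]
\item For every $m\geq1$, the semigroup $(Q_t^{\otimes m})$ satisfies the logarithmic Sobolev inequality \eqref{eq:LSI} with constant $12$, and $\alpha_1(Q^{\otimes m})\geq1/3$.
\item For every $n\geq4$ there is a density $\rho_n\in\N\otimes M_n$ with $E(\rho_n)=1$ such that, with $N=\lfloor\sqrt n\rfloor^2$,
\begin{equation*}
\Ent(\rho_n)=\log N,\qquad\Ent((Q_t\otimes\id)(\rho_n))\geq\log N-1-28t\quad\text{for all }t\geq0.
\end{equation*}
\end{enumerate}
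In particular, $\alpha_n(Q)=O(1/\log n)$ and $\alpha_\cb(Q)=0$. Moreover, for every $t>0$,
\begin{equation}\label{eq:no_contraction}
\sup_{n,\rho}\frac{D((Q_t\otimes\id)(\rho)\|E(\rho))}{D(\rho\|E(\rho))}=1,
\end{equation}
where $\rho$ runs through the densities in $\N\otimes M_n$ with $\rho\neq E(\rho)$.
\end{theorem}
\begin{proof}
Apply \Cref{cor:universal} to the semigroups \eqref{eq:expander}, and let $\pi_n\colon\ell_\infty(V)\to\N\otimes M_n$ be the resulting embeddings. Part (a) follows from \Cref{lem:Gross}.

Fix a vertex $v$ and let $\rho=N1_{\{v\}}$ and $\rho_n=\pi_n(\rho)$. Then $\Ent(\rho_n)=\log N$ and $E(\rho_n)=1$. The density $W^k\rho$ is supported on at most $8^k$ vertices. Hence, for every distribution $\nu$ on $\{0,1,2,\dots\}$ with mean $a$, inequality \eqref{eq:mixture} yields
\begin{equation}\label{eq:slow}
\Ent\Bigl(\sum_k\nu_kW^k\rho\Bigr)\geq\log N-1-a(1+\log8).
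\end{equation}
The density $P_t^n(\rho)$ is of this form, with $\nu$ the Poisson distribution of mean $9t$. As $9(1+\log8)<28$, this proves (b).

Taking $t=1$ gives $e^{-\alpha_n(Q)}\geq1-29/\log N$. Letting $n\to\infty$ for fixed $t$ shows that the supremum in \eqref{eq:no_contraction} is at least $1$, and it is at most $1$ by monotonicity of the relative entropy.
\end{proof}

The phenomenon is not caused by unboundedness of the generator. It already occurs among the uniformly continuous semigroups described in \cite{Wir24}.

\begin{corollary}\label{cor:bounded}
There is a symmetric normal unital completely positive map $\Phi$ on a tracial von Neumann algebra such that the semigroup $R_t=e^{-t(I-\Phi)}$ is primitive and satisfies
\begin{equation*}
\alpha_1(R)\geq1-e^{-1},\qquad\alpha_\cb(R)=0.
\end{equation*}
\end{corollary}
\begin{proof}
Let $\Phi=Q_3$ with $(Q_t)$ from \Cref{thm:counterexample}. Then $(R_t)$ has spectral gap $1-e^{-3}$. Since $\Ent(\Phi^k(\rho))\leq e^{-k}\Ent(\rho)$, convexity of the entropy gives
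\begin{equation*}
\Ent(R_t(\rho))\leq e^{-t}\sum_{k\geq0}\frac{t^k}{k!}e^{-k}\Ent(\rho)=e^{-(1-e^{-1})t}\Ent(\rho)
\end{equation*}
for every density $\rho$. On the other hand, $(R_t\otimes\id)\circ\pi_n=\pi_n\circ e^{-t(I-P_3^n)}$, and $e^{-t(I-P^n_3)}=\sum_k\nu_kW^k$ for a compound Poisson distribution $\nu$ with mean $27t$. By \eqref{eq:slow}, $\alpha_n(R)\to0$.
\end{proof}

Let $\Gamma(x)=\frac12(\L(x)^\ast x+x^\ast\L(x)-\L(x^\ast x))$ denote the carr\'e du champ. Gao, Junge, Xu and Zhang \cite{GJXZ26} proved that the modified logarithmic Sobolev inequality implies $\norm{x-\tau(x)}_p\leq C\sqrt p\,\norm{\Gamma(x)^{1/2}}_p$ for self-adjoint $x$ and $p\geq2$, while a spectral gap gives the factor $Cp$. After amplification only the weaker bound is left.

\begin{corollary}\label{cor:concentration}
For the semigroup from \Cref{thm:counterexample} and every $n\geq4$ there is a self-adjoint $x\in\N\otimes M_n$ such that $x$ and $x^2$ lie in the domain of the generator of $(Q_t\otimes\id)$ and
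\begin{equation*}
E(x)=0,\qquad\Gamma(x)\leq\frac92,\qquad\norm x_p\geq\frac p{25}\quad\text{for }p=\log\lfloor\sqrt n\rfloor^2.
\end{equation*}
\end{corollary}
\begin{proof}
Let $f$ be the graph distance from a vertex $v$ and $x=\pi_n(f-\tau(f))$. Since $\pi_n$ is a homomorphism that intertwines the semigroups, $\Gamma(x)=\pi_n(\Gamma(f))$, and
\begin{equation*}
\Gamma(f)(u)=\frac92\sum_wW(u,w)(f(u)-f(w))^2\leq\frac92.
\end{equation*}
A ball of radius $r$ contains at most $9^r$ vertices, so $f>\log(N/2)/\log9$ on at least half of $V$. As $N\geq4$ and $p=\log N$, this gives $\tau(f)\geq p/9$. Finally, $f(v)=0$ implies $\norm x_p\geq N^{-1/p}\tau(f)\geq p/(9e)$.
\end{proof}

Our last example needs no infinite tensor product, so that it is itself ultracontractive. It is independent of \Cref{thm:extension}.

\begin{theorem}\label{thm:free_group}
There is a conditionally negative definite function $\ell$ on the free group $\IF_\infty$ such that the semigroup of Herz--Schur multipliers $Q_t(\lambda_g)=e^{-t\ell(g)}\lambda_g$ on $L(\IF_\infty)$ is graded with rate $1/2$ and satisfies \eqref{eq:no_contraction} for every $t>0$. In particular,
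\begin{equation*}
\norm{Q_{24}-\tau}_{L_1\to L_\infty}\leq\frac14,\qquad\inf_{m\geq1}\alpha_1(Q^{\otimes m})\geq\frac16,\qquad\alpha_\cb(Q)=0.
\end{equation*}
\end{theorem}
\begin{proof}
For $d\geq2$ let $S_d$ be a maximal set of unit vectors in $\IR^d$ with mutual distances at least $1$. The caps $\{x:\langle x,s\rangle\geq1/2\}$, $s\in S_d$, cover the sphere, and each has normalized measure at most $e^{-d/8}$ \cite[Lemma 2.2]{Bal97}. Thus $\abs{S_d}\geq e^{d/8}$. View $S=\bigcup_dS_d$ as a subset of the real Hilbert space $K=\bigoplus_d\IR^d$. It consists of unit vectors with mutual distances at least $1$.

Let $G$ be the free group with generators $g_s$, $s\in S$. It acts on $\ell_2(G;K)$ by left translation. Let $b$ be the $1$-cocycle determined by $b(g_s)=\delta_e\otimes s$, and let $\ell(g)=\norm{b(g)}^2$. Then $\ell$ is symmetric and conditionally negative definite, so $(Q_t)$ is a symmetric quantum Markov semigroup. Moreover,
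\begin{equation}\label{eq:distance}
\ell(g_s^{-1}g_{s'})=\norm{s-s'}^2.
\end{equation}

We claim that $\ell(g)\geq\abs g/2$, where $\abs g$ is the word length. Follow the reduced word for $g$ as a path in the Cayley tree. A letter $g_s$ contributes $s$ to $b(g)$ at the initial vertex of its edge, and a letter $g_s^{-1}$ contributes $-s$ at the terminal vertex. A vertex receives at most two contributions. It receives two only between consecutive letters $g_s^{-1}g_{s'}$, and then $s\neq s'$ and their sum $s'-s$ has norm at least $1$. So $b(g)$ has norm at least $1$ at $\abs g/2$ vertices or more, which proves the claim.

Let $A_k$ be the span of the $\lambda_g$ with $\abs g=k$. Properties (i) and (ii) hold with rate $1/2$. For (iii) we use Haagerup's argument \cite{Haa79}. Let $x\in A_k$, $y\in A_l$ and $z\in A_m$, and identify them with their coefficient functions. Then $\tau(xyz)=0$ unless
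\begin{equation*}
a_1=\frac{k+m-l}2,\qquad a_2=\frac{k+l-m}2,\qquad a_3=\frac{l+m-k}2
\end{equation*}
are non-negative integers. In this case, three elements of lengths $k$, $l$, $m$ with product $e$ are uniquely of the form $uv^{-1}$, $vw^{-1}$, $wu^{-1}$ with $\abs u=a_1$, $\abs v=a_2$ and $\abs w=a_3$. Hence
\begin{equation*}
\tau(xyz)=\sum_{\abs u=a_1,\,\abs v=a_2,\,\abs w=a_3}x(uv^{-1})\,y(vw^{-1})\,z(wu^{-1}).
\end{equation*}
The map $x\mapsto(x(uv^{-1}))_{u,v}$ is an isometry from $A_k$ into the Hilbert--Schmidt matrices, and likewise for $y$ and $z$. So this form is triangular, and $(Q_t)$ is graded. The first two estimates follow from \Cref{prop:ultra} and \Cref{prop:hyper}.

Finally, fix $d$ and let $n=\abs{S_d}$. Consider the unitary $U=\sum_{s\in S_d}\lambda_{g_s}\otimes e_{ss}$ and the density
\begin{equation*}
\rho=\sum_{s,s'\in S_d}\lambda_{g_s^{-1}g_{s'}}\otimes e_{ss'}\in L(G)\otimes M_n.
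\end{equation*}
Then $E(\rho)=1$, and \eqref{eq:distance} gives $(Q_t\otimes\id)(\rho)=U^\ast(1\otimes C_t)U$ with
\begin{equation*}
C_t=\bigl(e^{-t\norm{s-s'}^2}\bigr)_{s,s'}=\sum_{k\geq0}e^{-2t}\frac{(2t)^k}{k!}\bigl(\langle s,s'\rangle^k\bigr)_{s,s'}.
\end{equation*}
The matrix $(\langle s,s'\rangle^k)$ is the Gram matrix of the unit vectors $s^{\otimes k}$, so it is positive of rank at most $d^k$. Thus $\Ent(\rho)=\log n\geq d/8$, while \eqref{eq:mixture} shows
\begin{equation*}
\Ent((Q_t\otimes\id)(\rho))=\log n-H(C_t/n)\geq\log n-1-2t(1+\log d).
\end{equation*}
Letting $d\to\infty$ proves \eqref{eq:no_contraction}.
\end{proof}

\begin{remark}
The semigroup in \Cref{thm:free_group} satisfies
\begin{equation*}
\tfrac34\tau(x)1\leq Q_{24}(x)\leq\tfrac54\tau(x)1
\end{equation*}
for all $x\geq0$, and the constants tend to $1$ as time increases. Like every symmetric semigroup of Herz--Schur multipliers, it also has non-negative Ricci curvature in the complete sense \cite{BGJ23,WZ21}. Hence the completely positive order in \cite{GJLL25} cannot be replaced by the positive order, and the completely bounded return time in \cite{BGJ22} cannot be replaced by the ordinary return time.
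\end{remark}

\appendix
\section{The logarithmic loss is optimal}

Applied to the $n$-th semigroup in \eqref{eq:expander}, \Cref{thm:extension} produces a graded semigroup with rate $1$ and $\alpha_n(Q)=O(1/\log n)$. We show here that this is the smallest possible order. The proof combines the entropy difference argument of \cite{GJLL25} with the comparison of relative entropy and weighted $L_2$ norms from \cite{GR22}, carried out for a fixed matrix size.

\begin{proposition}\label{prop:lower}
Let $(Q_t)$ be a symmetric quantum Markov semigroup on $\N$ with spectral gap $\lambda$ and $\norm{Q_s}_{L_1\to L_\infty}\leq K$ for some $s>0$. Then, for all $n\geq1$,
\begin{equation*}
\alpha_n(Q)\geq\Bigl(2s+\frac{\log(4Kn)}\lambda\Bigr)^{-1}.
\end{equation*}
In particular, $\alpha_n(Q)\geq\lambda/(24+\log(5n))$ if $(Q_t)$ is graded with rate $\lambda$.
\end{proposition}
\begin{proof}
Write $T_u=Q_u\otimes\id$ and $t=2s+\lambda^{-1}\log(4Kn)$. Let $\rho\in\N\otimes M_n$ be an invertible density and $\sigma=E(\rho)$. For positive invertible $\omega$ and self-adjoint $x$ put
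\begin{equation*}
J_\omega(x)=\int_0^\infty(\omega+r)^{-1}x(\omega+r)^{-1}\,dr,\qquad\norm x_\omega^2=\tau(xJ_\omega(x)).
\end{equation*}
Then $\norm x_\omega^2$ is decreasing in $\omega$ and homogeneous of degree $-1$ in $\omega$.

The positive element $\sigma^{-1/2}\rho\sigma^{-1/2}$ has diagonal entries of trace $1$. Its image under $T_s$ is positive with diagonal entries at most $K$, and thus has norm at most $Kn$. Since $T_s$ is an $M_n$-bimodule map, $T_s(\rho)\leq Kn\sigma$. Taylor's formula and monotonicity of the relative entropy give
\begin{equation}\label{eq:chi}
D(\rho\|\sigma)\geq D(T_s(\rho)\|\sigma)=\int_0^1(1-r)\norm{T_s(\rho)-\sigma}^2_{(1-r)\sigma+rT_s(\rho)}\,dr\geq\frac{\norm{T_s(\rho)-\sigma}_\sigma^2}{2Kn}.
\end{equation}

In an eigenbasis of $\sigma$, the map $J_\sigma$ multiplies each matrix entry by a positive number. So it commutes with $T_u$, and the spectral gap applies entrywise to $\norm{T_u(\rho-\sigma)}_\sigma$. Operator concavity of the logarithm gives $\log T_t(\rho)\leq\log\sigma+J_\sigma(T_t(\rho)-\sigma)$. Together with $\tau(\sigma J_\sigma(x))=\tau(x)$ and \eqref{eq:chi}, this yields
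\begin{align*}
D(\rho\|\sigma)-D(\rho\|T_t(\rho))&\leq\tau((\rho-\sigma)J_\sigma(T_t(\rho-\sigma)))=\norm{T_{t/2}(\rho-\sigma)}_\sigma^2\\
&\leq e^{-\lambda(t-2s)}\norm{T_s(\rho)-\sigma}_\sigma^2\leq\frac12D(\rho\|\sigma).
\end{align*}

Now let $k\geq1$, $\Phi=T_{t/(2k)}$ and
\begin{equation*}
\delta=\Ent(\rho)-\Ent(\Phi(\rho))=D(\rho\|\sigma)-D(\Phi(\rho)\|\sigma).
\end{equation*}
For every invertible density $\omega$, the operator Jensen inequality $\log\Phi^2(\omega)\geq\Phi(\log\Phi(\omega))$ and the symmetry of $\Phi$ imply
\begin{equation*}
D(\rho\|\Phi^2(\omega))\leq\delta+D(\Phi(\rho)\|\Phi(\omega))\leq\delta+D(\rho\|\omega).
\end{equation*}
Iterating from $\omega=\rho$ gives $D(\rho\|T_t(\rho))\leq k\delta$. Hence $D(\rho\|\sigma)\leq2k\delta$, that is,
\begin{equation*}
D(\Phi(\rho)\|\sigma)\leq\Bigl(1-\frac1{2k}\Bigr)D(\rho\|\sigma).
\end{equation*}
For $u\geq0$, apply this $\lfloor2ku/t\rfloor$ times, use monotonicity for the remaining time, and let $k\to\infty$. We obtain $D(T_u(\rho)\|\sigma)\leq e^{-u/t}D(\rho\|\sigma)$.

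For a graded semigroup we can take $s=12/\lambda$ and $K=5/4$ by \Cref{prop:ultra}.
\end{proof}

\begin{thebibliography}{JPPPR15}

\bibitem[AH77]{AH77}
S.~Albeverio and R.~H{\o}egh-Krohn.
Dirichlet forms and Markov semigroups on $C^\ast$-algebras.
\emph{Comm. Math. Phys.} 56 (1977).

\bibitem[Ali76]{Ali76}
R.~Alicki.
On the detailed balance condition for non-Hamiltonian systems.
\emph{Rep. Math. Phys.} 10 (1976).

\bibitem[Bal97]{Bal97}
K.~Ball.
An elementary introduction to modern convex geometry.
In: \emph{Flavors of Geometry}, MSRI Publ. 31, Cambridge University Press, 1997.

\bibitem[Bar17]{Bar17}
I.~Bardet.
Estimating the decoherence time using non-commutative functional inequalities.
arXiv:1710.01039, 2017.

\bibitem[BD01]{BD01}
E.~Blanchard and K.~Dykema.
Embeddings of reduced free products of operator algebras.
\emph{Pacific J. Math.} 199 (2001).

\bibitem[BGJ22]{BGJ22}
M.~Brannan, L.~Gao and M.~Junge.
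Complete logarithmic Sobolev inequalities via Ricci curvature bounded below.
\emph{Adv. Math.} 394 (2022).

\bibitem[BGJ23]{BGJ23}
M.~Brannan, L.~Gao and M.~Junge.
Complete logarithmic Sobolev inequality via Ricci curvature bounded below II.
\emph{J. Topol. Anal.} 15 (2023).

\bibitem[Bro81]{Bro81}
L.~G.~Brown.
Ext of certain free product $C^\ast$-algebras.
\emph{J. Operator Theory} 6 (1981).

\bibitem[CE79]{CE79}
E.~Christensen and D.~E.~Evans.
Cohomology of operator algebras and quantum dynamical semigroups.
\emph{J. London Math. Soc.} 20 (1979).

\bibitem[CM17]{CM17}
E.~A.~Carlen and J.~Maas.
Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance.
\emph{J. Funct. Anal.} 273 (2017).

\bibitem[CY22]{CY22}
B.~Collins and S.-G.~Youn.
Additivity violation of the regularized minimum output entropy.
\emph{Doc. Math.} 27 (2022).

\bibitem[GJL20]{GJL20}
L.~Gao, M.~Junge and N.~LaRacuente.
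Fisher information and logarithmic Sobolev inequality for matrix-valued functions.
\emph{Ann. Henri Poincar\'e} 21 (2020).

\bibitem[GJLL25]{GJLL25}
L.~Gao, M.~Junge, N.~LaRacuente and H.~Li.
Complete positivity order and relative entropy decay.
\emph{Forum Math. Sigma} 13 (2025).

\bibitem[GJXZ26]{GJXZ26}
L.~Gao, M.~Junge, Z.~Xu and H.~Zhang.
Noncommutative $L_p$-Poincar\'e inequalities.
arXiv:2610.25277, 2026.

\bibitem[GR22]{GR22}
L.~Gao and C.~Rouz\'e.
Complete entropic inequalities for quantum Markov chains.
\emph{Arch. Ration. Mech. Anal.} 245 (2022).

\bibitem[Gro75]{Gro75}
L.~Gross.
Hypercontractivity and logarithmic Sobolev inequalities for the Clifford--Dirichlet form.
\emph{Duke Math. J.} 42 (1975).

\bibitem[GW26a]{GW26a}
L.~Gao and L.~Wang.
Quantum entropy contraction and factorization from hypercontractivity.
arXiv:2609.20753, 2026.

\bibitem[GW26b]{GW26b}
L.~Gao and L.~Wang.
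Complete entropy contraction from conditional hyperboundedness.
arXiv:2610.35863, 2026.

\bibitem[Haa79]{Haa79}
U.~Haagerup.
An example of a non nuclear $C^\ast$-algebra, which has the metric approximation property.
\emph{Invent. Math.} 50 (1979).

\bibitem[Har99]{Har99}
A.~Harcharras.
Fourier analysis, Schur multipliers on $S^p$ and non-commutative $\Lambda(p)$-sets.
\emph{Studia Math.} 137 (1999).

\bibitem[HLW06]{HLW06}
S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications.
\emph{Bull. Amer. Math. Soc.} 43 (2006).

\bibitem[HP93]{HP93}
U.~Haagerup and G.~Pisier.
Bounded linear operators between $C^\ast$-algebras.
\emph{Duke Math. J.} 71 (1993).

\bibitem[JPPPR15]{JPPPR15}
M.~Junge, C.~Palazuelos, J.~Parcet, M.~Perrin and \'E.~Ricard.
Hypercontractivity for free products.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem[KT13]{KT13}
M.~J.~Kastoryano and K.~Temme.
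Quantum logarithmic Sobolev inequalities and rapid mixing.
\emph{J. Math. Phys.} 54 (2013).

\bibitem[OZ99]{OZ99}
R.~Olkiewicz and B.~Zegarlinski.
Hypercontractivity in noncommutative $L_p$ spaces.
\emph{J. Funct. Anal.} 161 (1999).

\bibitem[RX06]{RX06}
\'E.~Ricard and Q.~Xu.
Khintchine type inequalities for reduced free products and applications.
\emph{J. Reine Angew. Math.} 599 (2006).

\bibitem[Wir24]{Wir24}
M.~Wirth.
Christensen--Evans theorem and extensions of GNS-symmetric quantum Markov semigroups.
\emph{J. Funct. Anal.} 287 (2024).

\bibitem[WZ21]{WZ21}
M.~Wirth and H.~Zhang.
Complete gradient estimates of quantum Markov semigroups.
\emph{Comm. Math. Phys.} 387 (2021).

\end{thebibliography}

\end{document}
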